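\documentclass[letterpaper,11pt]{article}

\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{{\bf Proof:\ }}{\hfill$\Box$\medskip}

\newcommand{\naive}{na\"{\i}ve}
\newcommand{\makeheap}{\mbox{\tt make-heap}}
\newcommand{\findmin}{\mbox{\tt find-min}}
\newcommand{\hinsert}{\mbox{\tt insert}}
\newcommand{\meld}{\mbox{\tt meld}}
\newcommand{\decreasekey}{\mbox{\tt decrease-key}}
\newcommand{\deletemin}{\mbox{\tt delete-min}}
\newcommand{\hdelete}{\mbox{\tt delete}}
\newcommand{\rank}{\mbox{\it rank}}

\begin{document}

\title{Simple Fibonacci Heaps by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The simple Fibonacci heap of Kaplan, Tarjan, and Zwick keeps its items in one
tree and makes at most one cut per key decrease. Its amortized time is
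$O(\log n)$ per deletion and $O(1)$ per operation of any other kind. We give a
simpler proof of this theorem, with the same constants. The proof rests on one
invariant: for every $j\ge 0$, a node of rank $k$ has at least $k-j$ children
whose rank plus mark bit is at least $j$. It needs no active and passive
children, no reasoning about the order of past links, and no potential function.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{heap} stores items that carry keys from a totally ordered set. We
maintain a collection of disjoint heaps under these operations:

\begin{description}
\item[$\makeheap()$:] Create a heap with no items.
\item[$\findmin(H)$:] Report an item of $H$ with least key, if $H$ has any items.
\item[$\hinsert(x,H)$:] Add to $H$ an item $x$ that belongs to no heap.
\item[$\deletemin(H)$:] Remove the item that $\findmin(H)$ reports.
\item[$\meld(H_1,H_2)$:] Replace two heaps by their union.
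\item[$\decreasekey(x,v,H)$:] Lower to $v$ the key of item $x$ of $H$, given a
pointer to $x$.
\item[$\hdelete(x,H)$:] Remove item $x$ from $H$, given a pointer to $x$.
\end{description}

The Fibonacci heap of Fredman and Tarjan \cite{FT87} takes $O(\log n)$ amortized
time to delete from a heap of $n$ items, and $O(1)$ amortized time for everything
else. Kaplan, Tarjan, and Zwick \cite{KTZ14} proved the same bounds for their
\emph{simple Fibonacci heap}, which has one tree in place of a forest and
cascades rank decreases in place of cuts. Other work has sought simplicity by
changing the data structure further; examples are rank-pairing heaps
\cite{HST11}, quake heaps \cite{Chan13}, and hollow heaps \cite{HKTZ17}. Here we
leave the data structure of \cite{KTZ14} unchanged and simplify its analysis.

That analysis, the only one we know of for this structure, has four stages. It
classifies children as active or passive according to their history, and shows
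that each node has enough active ones. It sorts the active children by the time
they were linked, and reconstructs the rank their parent had at each of those
times. It derives a Fibonacci recurrence for subtree sizes. Finally, it follows a
potential made of degrees, ranks, roots, and marks through every operation.

We replace the first two stages by one inequality that mentions only the current
ranks and marks. It treats all children alike, whatever link attached them, and
it is checked one step at a time. The third stage becomes a telescoping sum. The
fourth becomes a count of changes in the sum of the ranks, a quantity that
neither cutting an edge nor adding an unranked one affects.

Our inequality has precedents. Fredman and Tarjan \cite{FT87} showed that in
their heap the $i$th child, in linking order, has rank at least $i-2$. Brodal,
Lagogiannis, and Tarjan \cite{BLT12} maintain in strict Fibonacci heaps that the
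$i$th active child has rank plus ``loss'' at least $i-1$, and we borrow the idea
of adding the mark to the rank from them. Both statements concern an ordered list
of exactly $k$ children of a node of rank $k$. A simple Fibonacci heap keeps no
such list, and may even lower a rank because of a child that never raised it. Our
observation is that counting the children above a threshold makes the list
unnecessary. Our final count is an aggregate version of the potential argument of
\cite{FT87,KTZ14}: summed over all nodes, the potential of \cite{KTZ14} equals
the number of nodes, minus the sum of the ranks, plus twice the number of marks.

Four sections follow. Section~\ref{sec:simple} recalls the data structure.
Section~\ref{sec:analysis} contains the whole proof, which uses no outside
results. Section~\ref{sec:implementation} checks that the cost bounded there
reflects the running time. Section~\ref{sec:remarks} closes with some remarks.

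\section{Simple Fibonacci Heaps}\label{sec:simple}

Everything in this section is due to Kaplan, Tarjan, and Zwick \cite{KTZ14}. The
items of a non-empty heap are the nodes of a rooted tree in which no node has a
smaller key than its parent, so \findmin\ reports the root. Each node $u$ has an
integer \emph{rank} $u.\rank\ge 0$ and is either \emph{marked} or
\emph{unmarked}.

A \emph{link} joins two roots. The one with smaller key, the \emph{winner},
receives the other as a child; ties are settled arbitrarily. A \emph{\naive} link
applies to any two roots and does nothing more. A \emph{fair} link applies to two
roots of equal rank and also adds 1 to the rank of the winner.

A \makeheap\ returns the empty tree. A \meld\ of two non-empty heaps joins their
roots by a \naive\ link; if one heap is empty it returns the other. An \hinsert\
makes the item an unmarked node of rank 0 and melds it with the heap.

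A \deletemin\ removes the root, so that its children become roots. It does fair
links among the roots until their ranks are distinct, and then \naive\ links
until at most one root is left.

A \decreasekey\ on node $x$ in a tree with root $h$ changes the key of $x$, and
is finished if $x=h$. Otherwise it unmarks $h$ and runs a \emph{cascade}, which
visits the ancestors of $x$ in turn, beginning with the parent of $x$. A
\emph{visit} to a node does two things:
\begin{quote}
subtract 1 from its rank, unless the rank is 0;\\
mark it if it is unmarked, and unmark it if it is marked.
\end{quote}
The cascade stops after the first visit that marks a node, which happens at $h$
at the latest. The operation then \emph{cuts} $x$, detaching it and its subtree
from its parent, and joins $x$ and $h$ by a \naive\ link.

A \hdelete\ is a \decreasekey\ to $-\infty$ followed by a \deletemin, and we
count it as those two operations.

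\section{Analysis by Counting}\label{sec:analysis}

The \emph{level} of a node is its rank, plus 1 if it is marked. Thus \emph{a
visit that marks a node does not lower its level}. By a \emph{step} we mean the
creation of a node, the removal of a root, a link, or the part of a \decreasekey\
that precedes its link. The two lemmas below hold after every step.

\begin{lemma}\label{lem:count}
For every integer $j\ge 0$, each node $u$ has at least $u.\rank-j$ children of
level at least~$j$.
\end{lemma}

\begin{proof}
Fix $j$, and call a node \emph{high} if its level is at least $j$. We use
induction on steps. We may assume that $u.\rank>j$ after the step, since
otherwise there is nothing to prove. The claim can fail only if $u$ gains rank or
loses a high child.

Node $u$ gains rank only by winning a fair link. Its rank then goes from some
$k\ge j$ to $k+1$, and it gains a child of rank $k$, which is high.

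Node $u$ loses a high child only in a \decreasekey, when that child is either cut
or unmarked by the cascade. In both cases the cascade visits $u$ and lowers its
rank by 1. Only one child of $u$ can be affected, since the cut node and the
visited nodes lie on one path to the root.
\end{proof}

Let $\phi=(1+\sqrt5)/2$, so that $\phi^{j-1}=\phi^{j+1}-\phi^j$ for all $j$.

\begin{lemma}\label{lem:size}
The subtree of a node of rank $k$ has at least $\phi^k$ nodes.
\end{lemma}

\begin{proof}
We use induction on the height of the node. For $j=k-1,k-2,\ldots,0$ in turn,
Lemma~\ref{lem:count} lets us pick a child of level at least $j$ that we have not
yet picked. This child has rank at least $j-1$. Counting the node itself and the
subtrees of these $k$ children gives at least
\[
1+\sum_{j=0}^{k-1}\phi^{j-1}\;=\;1+\sum_{j=0}^{k-1}\bigl(\phi^{j+1}-\phi^{j}\bigr)
\;=\;\phi^k
\]
nodes.
\end{proof}

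So no rank in a heap of $n$ items exceeds $\log_\phi n$. As our measure of
\emph{cost} we take the ``estimated time'' of \cite{KTZ14}. Every operation costs
1. A \decreasekey\ costs an additional 1 per visit. A \deletemin\ on a heap of
$n$ items costs an additional $\log_\phi n$, plus 1 per link. The next statement
is Theorem~3.5 of \cite{KTZ14}, with the constants of their Lemma~3.4.

\begin{theorem}\label{thm:main}
Any sequence of operations that begins with no heaps has total cost at most $1$
per \makeheap, \findmin, or \meld, plus $2$ per \hinsert, plus $5$ per
\decreasekey, plus $3\log_\phi n$ per \deletemin, where $n$ is the size of the
heap at the time. Hence deletions have amortized cost $O(\log n)$, and all other
operations have amortized cost $O(1)$.
\end{theorem}

\begin{proof}
Let the numbers of \hinsert, \decreasekey, \deletemin, and other operations be
$I$, $K$, $D$, and $Q$, respectively. Let $L$ be the sum of $\log_\phi n$ over
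the \deletemin\ operations.

\emph{There are at most $2K$ visits.} At most $K$ visits create a mark, one per
cascade. Every other visit removes one of these marks.

\emph{Deletions do at most $L$ \naive\ links.} The roots that a \deletemin\ joins
by such links have distinct ranks between 0 and $\log_\phi n$.

\emph{There are at most $2K+L+(I-D)$ fair links.} The sum of the ranks of all
nodes starts at 0, and each fair link adds 1 to it. Visits subtract at most $2K$
in all, and removals of roots at most $L$. The final sum is at most $I-D$, the
number of nodes left, because by Lemma~\ref{lem:count} with $j=0$ the rank of a
node is at most its number of children.

The total cost is therefore at most
\[
(Q+I+K+D)+L+2K+L+(2K+L+I-D)\;=\;Q+2I+5K+3L,
\]
as claimed.
\end{proof}

\section{Implementation}\label{sec:implementation}

The standard representation \cite{FT87,KTZ14} runs each operation in time
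proportional to its cost. A node stores its key, rank, and mark, a pointer to its
parent, and a doubly linked list of its children. A link, a cut, or a visit then
takes constant time, which settles every operation but \deletemin.

A \deletemin\ uses an initially empty array indexed by rank. It places the
children of the removed root in the array one at a time. If the slot for a root
is taken, it empties the slot, does a fair link of the two roots, and goes on to
place the winner. It then sweeps the array up to the largest rank it has seen,
clearing the slots and doing the \naive\ links. The number of children is at most
one more than the number of links, and by Lemma~\ref{lem:size} the sweep covers
at most $1+\log_\phi n$ slots. Thus Theorem~\ref{thm:main} bounds the running
time to within a constant factor.

\section{Remarks}\label{sec:remarks}

Lemma~\ref{lem:count} explains what the cascade is for. A node whose level drops
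may fall below a threshold $j$, and for that threshold its parent is no better
off than if the node had been cut. So the parent must give up a unit of rank in
either event. Without the cascade the case $j=0$ survives, but the cases $j>0$,
which give the logarithmic bound on ranks, do not. Kaplan, Tarjan, and Zwick show
by a separate construction that the resulting heap can need $\Omega(m^{4/3})$
time for $m$ operations.

Like their theorem, ours concerns the structure of Section~\ref{sec:simple}. We
make no claim about the optional heuristics and alternative cascading rules that
they go on to discuss.

\end{document}
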